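\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\pa}{\partial}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Mod}{\operatorname{Mod}}

\title{Loops of fronts and rational Weinstein balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets of characteristics in which the symplectic homology of a Weinstein ball of dimension at least $8$ can vanish. They are the recursively enumerable sets of primes and the cofinite sets containing $0$. The same holds for the contact homology of Legendrian spheres in $\R^{2n-1}$, $n\ge4$. In particular, $\R^{2n}$ carries a Weinstein structure of finite type whose integral symplectic homology is a non-zero rational vector space. The examples come from traces of loops of fronts, which we use to impose the relations of an arbitrary finitely presented ring.
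\end{abstract}

\maketitle

\section{Introduction}\label{S:intr}
Let $W$ be a Weinstein domain of dimension $2n$ and let $\kk$ be a field. The symplectic homology $SH(W;\kk)$ is a unital algebra, and it vanishes for the standard ball. Whether it vanishes depends only on $W$ and on the characteristic of $\kk$. We call
\[
Z(W)=\{\chr\kk\colon SH(W;\kk)=0\}\subset\{0,2,3,5,\dots\}
\]
the \emph{vanishing set} of $W$. Likewise, a Legendrian sphere $\Lambda\subset J^1(\R^{n-1})=\R^{2n-1}$ has a contact homology differential graded algebra (DGA) $\A(\Lambda)$ over $\Z$, see \cite{EES}. We let $Z(\Lambda)$ be the set of characteristics of fields $\kk$ for which $\A(\Lambda)\otimes\kk$ is acyclic. The problem studied here is which sets occur.

Abouzaid and Seidel \cite{AS} realized every finite set of primes as a vanishing set, for $n\ge6$. Lazarev and Sylvan \cite{LS} did so for $n\ge5$ by means of subdomains whose wrapped Fukaya categories are localizations, and they proved that Weinstein subdomains of $T^*S^n$ can only invert finitely many primes, unless their categories vanish. For an infinite set of primes they proposed an infinite intersection of subdomains, which they call a symplectic rationalization when the set consists of all primes. They left open whether this can be a Weinstein manifold \cite[Section 1.1]{LS}. To our knowledge, no Weinstein domain was known with $SH(W;\Q)\ne0$ and $SH(W;\Z_p)=0$ for infinitely many $p$. One might expect that none exists, since a finite dimensional representation of $\A(\Lambda)$ in characteristic $0$ specializes to almost every characteristic. In fact the only restriction on the set of primes is computability.

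\begin{thm}\label{t:main}
Let $n\ge4$ and let $Z\subset\{0,2,3,5,\dots\}$. The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $Z=Z(W)$ for a Weinstein domain $W$ diffeomorphic to the $2n$-ball.
\item[{\rm (b)}] $Z=Z(\Lambda)$ for a Legendrian sphere $\Lambda\subset\R^{2n-1}$.
\item[{\rm (c)}] Either $Z$ is a recursively enumerable set of primes, or $Z$ contains $0$ and all but finitely many primes.
\end{itemize}
\end{thm}

\begin{cor}\label{c:rat}
Every Weinstein domain of dimension at least $8$ is diffeomorphic to a Weinstein domain $W$ for which $SH(W;\Z)$ is a non-zero $\Q$-vector space. Thus $SH(W;\Z_p)=0$ for every prime $p$, while $SH(W;\Q)\neq0$.
\end{cor}

Theorem \ref{t:main} and Corollary \ref{c:rat} are proved in Section \ref{S:examples}. They show that the vanishing behavior of a rationalization already occurs in finite type. We do not claim that the wrapped category of $W$ is a localization of a given category, and our method does not cover $n=3$. Both results rest on the following.

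\begin{thm}\label{t:real}
Let $R$ be a finitely presented unital ring, not necessarily commutative, and let $n\ge4$. There is a Weinstein domain $W_R$, diffeomorphic to the $2n$-ball, such that for every field $\kk$,
\[
SH(W_R;\kk)=0\quad\Longleftrightarrow\quad R\otimes\kk=0.
\]
\end{thm}

Theorem \ref{t:real} is proved in Section \ref{S:sheaves}. The construction resembles one of Ekholm and K\'alm\'an \cite{EK}. They showed that passing from a Legendrian knot to the trace of a loop based at it imposes equations on its DGA, namely the fixed point equations of the monodromy. They used this to produce a torus whose equations are consistent but have no solution in the ground field. We also use loops to impose equations, but we let the loops pass through singular fronts, asking only that the trace be embedded. We start from an arrangement of planes which carries a three term complex of matrices. Each loop then forces one chosen matrix entry to vanish or to be invertible. We analyze the trace with sheaves rather than flow trees, since this treats all characteristics at once.

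The algebraic ingredients also have precedents. Encoding a ring by elementary equations goes back to von Staudt; see \cite{KPY} for a non-commutative version and \cite{NRS} for a related encoding by universal localization. Counter machines are a standard source of finite presentations \cite{KhS}. Legendrians whose DGAs have only infinite dimensional representations appear in \cite{Si,La}.

Here is the plan of the paper. Section \ref{S:background} lists the results we quote and reduces the vanishing of symplectic homology to a question about sheaves. In Section \ref{S:patterns} we rewrite a ring as a pattern of matrices. In Section \ref{S:trace} we build a Legendrian sphere from a pattern, and in Section \ref{S:sheaves} we compare sheaves on it with solutions of the pattern. In Section \ref{S:examples} we construct the rings needed for Theorem \ref{t:main}.

\section{Background}\label{S:background}
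In this section we collect the facts about Floer homology and sheaves that are used later. Except for the arbitrary domain in Corollary \ref{c:rat}, all our Weinstein domains have $H^1=H^2=0$, so gradings and signs involve no choices.

\subsection{Symplectic homology and contact homology}\label{s:floer}
We write $\W$ for the (partially) wrapped Fukaya category over $\kk$. The following are known for Weinstein domains of dimension $2n\ge6$.
\begin{itemize}
\item[({\bf F1})] $SH(W;\kk)=0$ if and only if the cocores of the critical handles are zero objects of $\W(W)$. Indeed, wrapped Floer homology is a unital module over $SH$ \cite{Ri}, the cocores generate, and the open-closed map from Hochschild homology to $SH$ is an isomorphism \cite{CDGG,Ga,GPS1}.
\item[({\bf F2})] Symplectic homology takes boundary connected sums to direct products \cite{Ci}. Every $W$ is diffeomorphic to a flexible domain $W_{\rm flex}$ \cite{CE}, and flexible domains have $SH=0$ \cite{BEE,MS}.
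\item[({\bf F3})] If $W$ is the standard ball with one handle attached along a Legendrian sphere $\Lambda$ in a Darboux chart of its boundary, then the wrapped Floer homology of the cocore is the homology of $\A(\Lambda)\otimes\kk$ \cite{BEE,EL}.
\item[({\bf F4})] A Weinstein domain diffeomorphic to $D^*S^n$ is Weinstein homotopic to the standard ball with a single critical handle \cite[Theorem 1.1]{La}.
\end{itemize}

\begin{lma}\label{l:balltosphere}
If $W$ is a Weinstein domain diffeomorphic to the $2n$-ball, $n\ge3$, then $Z(W)=Z(\Lambda)$ for some Legendrian sphere $\Lambda\subset\R^{2n-1}$.
\end{lma}

\begin{proof}
By ({\bf F2}), the domain $(D^*S^n)_{\rm flex}\,\natural\,W$ has the same vanishing set as $W$. Present it as in ({\bf F4}) and apply ({\bf F1}) and ({\bf F3}).
\end{proof}

\subsection{Sheaves and fronts}\label{s:sheaves}
Our reference for sheaves is \cite{KS}. A sheaf is a complex of sheaves of $\kk$-vector spaces, with no finiteness or boundedness assumption; see \cite{RS} and \cite[Section 4]{GPS2} for this setting.

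Identify $J^1(B)$ with an open subset of the cosphere bundle of $B\times\R$ by sending $(x,y,z)$ to the ray through $dz-y\,dx$ at $(x,z)$. Let $\Lambda\subset J^1(B)$ be Legendrian. A \emph{sheaf on $\Lambda$} is a sheaf on $B\times\R$ whose microsupport, off the zero section, lies in $\Lambda$. For example, the constant sheaf $\kk_{\{z\ge f(x)\}}$ of a closed epigraph is a sheaf on the $1$-jet graph of $f$. For $B$ closed, let $\Sh_0(\Lambda)$ be the category of sheaves on $\Lambda$ which vanish for $|z|$ large. The microstalk of a sheaf on a connected $\Lambda$ is independent of the point, up to shift.

The microsupport contains no non-zero covector which annihilates $\pa_z$. Hence restriction to $B'\times\R$, for a submanifold $B'\subset B$, is non-characteristic, and the restricted sheaf has microsupport in the upward conormal of the restricted front \cite[Proposition 5.4.13]{KS}.

If $F$ is a sheaf on $\Lambda$ and $(x,a)$, $(x,b)$ lie off the front, $a<b$, put
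\[
E(x;a,b)=R\Gamma_c\bigl(\{x\}\times(a,b];F\bigr).
\]
This complex vanishes if the segment misses the front. It is the microstalk if the segment crosses the front once, at a smooth point. For $a<c<b$ there is an exact triangle
\begin{equation}\label{e:tri}
E(x;c,b)\to E(x;a,b)\to E(x;a,c)\xrightarrow{\ \delta\ }E(x;c,b)[1].
\end{equation}
The triangle is locally constant as $x,a,c,b$ vary, provided the three points stay off the front. This follows from the estimate for proper direct images \cite[Proposition 5.4.4]{KS} and the absence of horizontal covectors.

\subsection{From sheaves to handles}\label{s:handles}
Let $m\geq3$ and let $X_0$ be the subcritical domain $D^*S^m\times D^2$. The sector $T^*(S^m\times[-T,T])$ is $X_0$ with two stops, one for each boundary component of the base. Thus a Legendrian sphere $\Lambda\subset J^1(S^m)$ lies in $\pa X_0$. Let $X_\Lambda$ be the result of attaching a critical handle to $X_0$ along $\Lambda$.

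\begin{lma}\label{l:dict}
\begin{itemize}
\item[{\rm (a)}] If $SH(X_\Lambda;\kk)\ne0$, then some $F\in\Sh_0(\Lambda)$ has non-zero microstalk.
\item[{\rm (b)}] If some $F\in\Sh_0(\Lambda)$ has microstalk whose cohomology is non-zero and lies in a single degree, then $SH(X_\Lambda;\kk)\ne0$.
\end{itemize}
\end{lma}

\begin{proof}
The statements are invariant under Legendrian isotopy \cite{GKS}, so we may take $\Lambda$ real analytic. We use three theorems of Ganatra, Pardon, and Shende.

First, modules over $\W(T^*M,\Lambda)$ are the sheaves on $M$ with microsupport in $\Lambda$. Evaluation on a cotangent fiber is the stalk, and evaluation on a linking disk of $\Lambda$ is the microstalk \cite[Theorem 1.1]{GPS2}.

Second, removing a stop takes the quotient by its linking disks \cite{GPS1}. The linking disks of the two stops above are the cotangent fibers near $z=\pm T$. Hence $\Mod\W(X_0,\Lambda)\simeq\Sh_0(\Lambda)$.

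Third, the gluing formula of \cite{GPS1} presents $\W(X_\Lambda)$ as the homotopy pushout of $\W(X_0,\Lambda)$ and the category of the handle, over $\W(T^*\Lambda)$. The category of the handle is generated by the cocore, with endomorphisms $\kk$. The category $\W(T^*\Lambda)$ is generated by a fiber, with endomorphisms $C_{-*}(\Omega S^m;\kk)$. This fiber is sent to the linking disk on one side and to the cocore on the other. Therefore
\begin{equation}\label{e:pullback}
\Mod\W(X_\Lambda)\simeq\Sh_0(\Lambda)\times_{\Mod C_{-*}(\Omega S^m;\kk)}\Mod\kk,
\end{equation}
and evaluation on the cocore is the microstalk of the first component.

If $SH(X_\Lambda;\kk)\ne0$, the cocore is non-zero by ({\bf F1}). The first component of its Yoneda module is then a sheaf as required in (a).

For (b), note that $C_{-*}(\Omega S^m;\kk)$ has cohomology in non-positive degrees and $H^0=\kk$. A module over it with cohomology in a single degree is thus determined by that cohomology, and so comes from $\Mod\kk$. Hence $F$ extends to an object of \eqref{e:pullback} which is non-zero on the cocore. Now apply ({\bf F1}).
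\end{proof}

\section{Patterns}\label{S:patterns}
In this section we put the relations of a ring into the form that loops of fronts are able to impose.

\begin{dfn}\label{d:pattern}
A \emph{pattern} is a finite set $I=I_0\sqcup I_1\sqcup I_2$ together with a label $0$, $1$, or $*$ on each pair $(\alpha,\beta)\in I_i\times I_{i+1}$, $i=0,1$. We require that the pairs labeled $1$ are the edges of a tree with vertex set $I$.

A \emph{solution} on a vector space $V$ is a collection of operators $d_{\beta\alpha}\colon V\to V$, one for each pair, equal to $0$ or to the identity on pairs labeled $0$ or $1$, such that
\begin{equation}\label{e:cell}
\sum_{\beta\in I_1}d_{\gamma\beta}\,d_{\beta\alpha}=0
\end{equation}
for each \emph{cell} $(\gamma,\alpha)\in I_2\times I_0$. It is \emph{acyclic} if the complex $V^{I_0}\to V^{I_1}\to V^{I_2}$ is acyclic.
\end{dfn}

We call elements of $I_0$, $I_1$, $I_2$ lower, middle, and upper, and we call entries labeled $*$ free.

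\begin{lma}\label{l:pattern}
For every finitely presented ring $R$ there is a pattern with $|I_0|-|I_1|+|I_2|=1$ such that the following hold for every field $\kk$.
\begin{itemize}
\item[{\rm (a)}] A $\kk$-vector space which carries a solution is an $R\otimes\kk$-module.
\item[{\rm (b)}] Every $R\otimes\kk$-module of countably infinite dimension carries an acyclic solution.
\end{itemize}
\end{lma}

\begin{proof}
Throughout, entries that are not mentioned are labeled $0$.

\emph{Step 1: the relations.} For the moment we relax Definition \ref{d:pattern}. We drop the tree condition, we label entries $d_{\gamma\beta}$ by $0,1,*$ and entries $d_{\beta\alpha}$ by $0,-1,*$, and we impose \eqref{e:cell} only on certain \emph{marked} cells.

After adding generators for constants and for subwords of the relations, $R$ has generators $x_1,\dots,x_s$, $s\ge1$, and finitely many relations
\[
\textstyle\sum_j a_jb_j=0,\qquad a_j\in\{1,x_1,\dots,x_s\},\quad b_j\in\{-1,x_1,\dots,x_s\}.
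\]
For each relation take a new lower $\alpha$ and a new upper $\gamma$, and mark $(\gamma,\alpha)$. For each of its terms take a new middle $\beta$, and let $d_{\gamma\beta}$ and $d_{\beta\alpha}$ represent $a_j$ and $b_j$, each occurrence of a generator being a separate free entry. For each generator take also two reference entries, on new elements: a free entry from a lower to a middle element, and a free entry from another middle element to an upper one.

It remains to equate all entries representing the same generator. Thanks to the reference entries, it is enough to be able to equate $u=d_{\gamma\beta}$ with $v=d_{\beta'\alpha}$ when $\beta\ne\beta'$. Add a lower $\alpha'$, an upper $\gamma'$, and middle elements $\beta_1,\beta_2$, with
\[
d_{\beta\alpha'}=d_{\beta_2\alpha}=d_{\beta_2\alpha'}=-1,\qquad
d_{\gamma'\beta'}=d_{\gamma\beta_1}=d_{\gamma'\beta_1}=1,
\]
and with free entries $q=d_{\beta_1\alpha'}$ and $r=d_{\gamma'\beta_2}$. Mark $(\gamma,\alpha')$, $(\gamma',\alpha')$, and $(\gamma',\alpha)$. Their equations are
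\[
-u+q=0,\qquad q-r=0,\qquad v-r=0.
\]
No cell that was present before is affected. After finitely many such operations, solutions on $V$ are the same as $R$-module structures on $V$.

\emph{Step 2: the tree.} First add a middle element with entry $-1$ from every lower element and entry $1$ to every upper element. Next, for every middle $\beta$, including this one, add a lower $\alpha_\beta$ and an upper $\gamma_\beta$, with $d_{\gamma_\beta\beta}=1$ and $d_{\beta\alpha_\beta}$ free. Mark the following cells:
\begin{itemize}
\item $(\gamma_\beta,\alpha_\beta)$;
\item $(\gamma,\alpha_\beta)$ for each earlier entry $d_{\gamma\beta}$ labeled $1$;
\item $(\gamma_\beta,\alpha)$ for each earlier entry $d_{\beta\alpha}$ labeled $-1$.
\end{itemize}
Relabel these earlier entries as free. Then add one more middle element, the \emph{hub}, with entry $1$ from every lower element and to every upper element.

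The hub contributes $1$ to every cell. The three kinds of newly marked cells therefore read
\[
1+d_{\beta\alpha_\beta}=0,\qquad 1+d_{\gamma\beta}d_{\beta\alpha_\beta}=0,\qquad 1+d_{\beta\alpha}=0.
\]
These force the relabeled entries to take their former values. In the marked cells of Step 1, the hub cancels against the element added at the start of this step.

Finally, for each unmarked cell $(\gamma,\alpha)$ add a middle $\sigma$ with $d_{\sigma\alpha}=1$ and $d_{\gamma\sigma}$ free. The equation of that cell now merely determines $d_{\gamma\sigma}$, so we may mark all cells. The pairs labeled $1$ form a tree: the hub is joined to all lower and upper elements, and every other middle element is a leaf. We have obtained a pattern whose solutions are the $R$-module structures.

\emph{Step 3: acyclicity.} For each lower $\alpha$, middle $\beta$, and upper $\gamma$ of this pattern, add a middle $\bar\alpha$, a lower $\bar\beta$, and a middle $\bar\gamma$, respectively. Put
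\[
d_{\bar\alpha\alpha}=d_{\beta\bar\beta}=d_{\gamma\bar\gamma}=1,
\]
and let all $d_{\bar\gamma\bar\beta}$ be free. The old equations are unchanged, and the new ones say $d_{\bar\gamma\bar\beta}=-d_{\gamma\beta}$. The alternating count of elements is now $0$.

Fix an old lower element $\alpha_0$ and add lower elements $\alpha_1,\alpha_2$ and a middle element $\beta_0$. Put
\[
d_{\bar\alpha_0\alpha_1}=d_{\bar\alpha_0\alpha_2}=d_{\beta_0\alpha_0}=1,
\]
and let $d_{\beta_0\alpha_1}$, $d_{\beta_0\alpha_2}$ be free. This creates no equations, since all entries out of $\bar\alpha_0$ and $\beta_0$ vanish. Each element added in Step 3 is attached to the tree by one new edge, and the alternating count is $1$. Statement (a) is clear.

For (b), choose an isomorphism $(u_1,u_2)\colon V\oplus V\to V$ and put $d_{\beta_0\alpha_j}=1+u_j$. The second differential maps the $\bar\gamma$-summands isomorphically onto the upper term. So it suffices to see that the first differential, followed by the projection along the $\bar\gamma$-summands, is invertible. This map is block triangular. Its diagonal blocks are the identities $\bar\beta\to\beta$, the identities $\alpha\to\bar\alpha$ for $\alpha\ne\alpha_0$, and the block
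\[
\begin{pmatrix}1&1&1\\ 1&1+u_1&1+u_2\end{pmatrix}\colon V^3\to V^2
\]
from $(\alpha_0,\alpha_1,\alpha_2)$ to $(\bar\alpha_0,\beta_0)$. Subtracting the first row from the second shows that this block is invertible.
\end{proof}

\section{The trace of a pattern}\label{S:trace}
In this section we associate a Legendrian sphere in $J^1(S^m)$, $m\ge3$, to a pattern. We use coordinates $(x,t,w)\in\R^2\times\R\times\R^{m-3}$ on a chart of $S^m$. The front has one sheet for each element of $I$. Over the chart it is the trace of a loop of fronts with time parameter $t$.

\subsection{The base point of the loop}\label{s:planes}
Put $o_i=(i,i)\in\R^2$, $e_0=e_2=(1,0)$, and $e_1=(0,1)$. The rays $o_i+\R_{>0}e_i$ and $o_{i+1}-\R_{>0}e_{i+1}$ cross transversely, at $(1,0)$ for $i=0$ and at $(1,2)$ for $i=1$. For $\alpha\in I_i$ choose distinct unit vectors $v_\alpha$ close to $e_i$. Then for each pair $(\alpha,\beta)\in I_i\times I_{i+1}$ the rays
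\[
o_i+\R_{>0}v_\alpha\quad\text{and}\quad o_{i+1}-\R_{>0}v_\beta
\]
meet at a point $x_{\alpha\beta}$ of the disk $U=\{|x|<10\}$. Different pairs give different points. Define
\[
f_\alpha(x)=i+\tfrac12+\epsilon\langle v_\alpha,x-o_i\rangle,\qquad\alpha\in I_i,
\]
with $\epsilon>0$ so small that $i<f_\alpha<i+1$ on $\overline U$. We say that this sheet has \emph{level} $i$. The sheets of level $i$ have distinct slopes and pass through a common point over $o_i$.

By the Cauchy--Schwarz inequality, over $x_{\alpha\beta}$ the sheet $\alpha$ is strictly highest in level $i$ and the sheet $\beta$ is strictly lowest in level $i+1$. So there are constants
\begin{equation}\label{e:window}
a<f_\alpha<i+1<f_\beta<b
\end{equation}
such that, near $x_{\alpha\beta}$, all other sheets lie outside $[a,b]$.

Regard the $f_\alpha$ as functions on the box $\overline U\times[-1,3]\times[-1,1]^{m-3}$, independent of $t$ and $w$. Extend them to $S^m$, keeping $i<f_\alpha<i+1$. After a generic perturbation outside the box, $0$ is a regular value of all their differences, so their $1$-jet graphs are disjoint.

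\subsection{Two loops}\label{s:loops}
For each pair $(\alpha,\beta)$ labeled $0$ or $1$ choose a small ball $B_{\alpha\beta}$ centered at $(x_{\alpha\beta},2,0)$. We take the balls so small that their projections to $U$ are disjoint and lie in the neighborhoods where \eqref{e:window} applies. Let
\[
\sigma_{\alpha\beta}=\{x_{\alpha\beta}\}\times[0,2]\times\{0\}.
\]
We modify $f_\alpha$ and $f_\beta$ in the interior of $B_{\alpha\beta}$, keeping their values in $(a,b)$.

\begin{itemize}
\item[({\bf L0})] If the label is $0$, push the two sheets through each other. That is, make $f_\beta-f_\alpha$ negative at the center, with $0$ as a regular value. We arrange that on $\sigma_{\alpha\beta}$ the two functions agree at exactly one point, near which they are affine in $t$ with different slopes.
\item[({\bf L1})] If the label is $1$, join the two sheets along a cusp edge. That is, make $f_\alpha=f_\beta=i+1$ on a smaller concentric ball and $f_\alpha<f_\beta$ outside it. Near its boundary we take $f_\alpha=i+1-\rho^{3/2}$ and $f_\beta=i+1+\rho^{3/2}$, where $\rho\geq0$ is the distance to the smaller ball. Delete from the front the two coinciding open disks over the smaller ball.
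\end{itemize}

In both cases the fronts $\{t=\text{const}\}$ form a loop which starts and ends at the arrangement of Subsection \ref{s:planes}. The loop passes through singular fronts, but its trace is the front of an embedded Legendrian. Let $\Lambda\subset J^1(S^m)$ be the Legendrian obtained by making all the modifications.

\begin{lma}\label{l:ball}
The submanifold $\Lambda$ is a sphere. If $|I_0|-|I_1|+|I_2|=1$, then $X_\Lambda$ is diffeomorphic to the ball of dimension $2m+2$.
\end{lma}

\begin{proof}
The loops ({\bf L0}) do not change the topology. Each loop ({\bf L1}) forms the connected sum of two sheets. These sums are taken along a tree with vertex set $I$, so $\Lambda$ is a standard sphere.

A cusp edge reverses the orientation of the projection, and it joins sheets of adjacent levels. Hence $\Lambda\to S^m$ has degree $\pm(|I_0|-|I_1|+|I_2|)$. If this is $\pm1$, then $X_\Lambda$ is contractible. Its boundary is simply connected, because all handles have index at most $m+1$. The $h$-cobordism theorem finishes the proof.
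\end{proof}

\section{Sheaves on the trace}\label{S:sheaves}
In this section we show that a sheaf on $\Lambda$ gives a solution of the pattern and that an acyclic solution gives a sheaf. Theorem \ref{t:real} follows.

\subsection{Sheets through a common point}\label{s:split}
The following lemma extends the familiar description of a sheaf at a crossing of a front \cite{STZ} to any number of sheets.

\begin{lma}\label{l:split}
Let $\ell_1,\dots,\ell_r$ be affine functions on $\R^d$ with distinct differentials, whose graphs pass through a common point $o$. Let $Q\subset\R^d\times\R$ be a convex open neighborhood of $o$, and let $G$ be a sheaf on $Q$ with microsupport in the upward conormals of the graphs. Then there are complexes $M_1,\dots,M_r$ and an exact triangle
\[
\bigoplus_{j}M_j\otimes\kk_{\{z\ge\ell_j\}}\to G\to C\to
\]
in which $C$ is constant. Consequently, for vertical segments in $Q$,
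\[
E(x;a,b)\cong\bigoplus_{a<\ell_j(x)<b}M_j,
\]
compatibly with \eqref{e:tri} and with variation of $x$, $a$, and $b$.
\end{lma}

\begin{proof}
Place $o$ at the origin. The sheaf $G$ is locally constant on the faces of the hyperplane arrangement \cite[Proposition 8.4.1]{KS}. All faces meet $Q$ in non-empty convex sets, so such sheaves on $Q$ and on $\R^{d+1}$ are both described by the face poset. Thus $G$ extends to a conic sheaf on $\R^{d+1}$, and the extension satisfies the same microsupport condition.

The Fourier--Sato transform exchanges the base and fiber coordinates of the microsupport \cite[Theorem 5.5.5]{KS}. So the transform $G^\wedge$ is supported on the closed rays spanned by the covectors $\xi_j=dz-d\ell_j$. These rays meet only at $0$, and $G^\wedge$ is constant on each open ray. Hence there is a triangle
\[
\bigoplus_jN_j\otimes\kk_{\R_{>0}\xi_j}\to G^\wedge\to (G^\wedge)_{\{0\}}\to .
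\]
Up to shift, the inverse transform takes $\kk_{\R_{>0}\xi_j}$ to $\kk_{\{z\ge\ell_j\}}$ and takes a skyscraper at $0$ to a constant sheaf. This gives the required triangle. The last statement follows because a constant sheaf has no compactly supported cohomology on a half open interval.
\end{proof}

\subsection{From sheaves to solutions}\label{s:tosol}

\begin{lma}\label{l:tosol}
If a sheaf $F$ on $\Lambda$ has non-zero microstalk, then the pattern has a solution on a non-zero vector space.
\end{lma}

\begin{proof}
Restrict $F$ to $t=0$, $w=0$. Over $U$ the front is the arrangement of planes, and it misses the heights $0,1,2,3$. Apply Lemma \ref{l:split} to a slight enlargement of $U\times[i,i+1]$ in the $z$-direction. We obtain graded vector spaces $H_\alpha$, the cohomologies of the microstalks, and isomorphisms
\[
H^*E(x;i,i+1)\cong\bigoplus_{\alpha\in I_i}H_\alpha
\]
of local systems on $U$. The connecting maps of \eqref{e:tri} give morphisms of local systems
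\[
\bigoplus_{I_0}H_\alpha\xrightarrow{\ \delta\ }\bigoplus_{I_1}H_\beta\xrightarrow{\ \delta\ }\bigoplus_{I_2}H_\gamma.
\]
Their entries $\delta_{\beta\alpha}$ are independent of $x\in U$. Also $\delta\circ\delta=0$, since these are consecutive connecting maps of the filtered complex $E(x;0,3)$.

Fix a pair $(\alpha,\beta)$ labeled $0$ or $1$, take $x=x_{\alpha\beta}$, and let $a,b$ be as in \eqref{e:window}. By Lemma \ref{l:split}, the map $E(x;a,i+1)\to E(x;i,i+1)$ is the inclusion of the summand $\alpha$. Similarly $E(x;i+1,i+2)\to E(x;i+1,b)$ is the projection to the summand $\beta$. By naturality, $\delta_{\beta\alpha}$ is the connecting map of the triangle
\begin{equation}\label{e:pair}
E(x;i+1,b)\to E(x;a,b)\to E(x;a,i+1)\to.
\end{equation}
We now move along the segment $\sigma_{\alpha\beta}$, over which the front misses the heights $a$ and $b$.

Suppose the label is $1$. At the end of the segment there is no front between $a$ and $b$, so $E(\,\cdot\,;a,b)$ vanishes there. It then vanishes along the whole segment, and $\delta_{\beta\alpha}$ is an isomorphism.

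Suppose the label is $0$, and let $t_0$ be the time at which the two sheets cross. For $t<t_0$, replace the height $i+1$ in \eqref{e:pair} by a height $c(t)$ between the two sheets, with $c(0)=i+1$. The triangle is locally constant in $t$. Restrict $F$ to the $(t,z)$-plane over the line containing $\sigma_{\alpha\beta}$ and apply Lemma \ref{l:split} near the crossing. For $t$ close to $t_0$ we may move $a$ and $b$ close to the crossing, and the lemma shows that the triangle splits. Hence $\delta_{\beta\alpha}=0$.

The pairs labeled $1$ form a tree with vertex set $I$. Forget the gradings and use the isomorphisms $\delta_{\beta\alpha}$ along this tree to identify all $H_\alpha$ with one vector space $H$. The entries labeled $1$ become identities, so $\delta$ is a solution on $H$. Since $H$ is the cohomology of the microstalk, it is non-zero.
\end{proof}

\begin{rmk}
The proof needs a simply connected region $U$ over which the whole arrangement is visible and which avoids the loops. This is why the loops run in a third direction, and it is the reason for the assumption $n=m+1\ge4$.
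\end{rmk}

\subsection{From solutions to sheaves}\label{s:tosheaf}

\begin{lma}\label{l:tosheaf}
If the pattern has an acyclic solution on $V$, then some $F\in\Sh_0(\Lambda)$ has microstalk $V$, placed in a single degree.
\end{lma}

\begin{proof}
Let $f_\alpha\colon S^m\to\R$ be the modified functions, including their values on the deleted disks, and put $Y_\alpha=\{z\ge f_\alpha\}$. If $(\alpha,\beta)$ is not labeled $0$, then $f_\alpha\le f_\beta$ everywhere. In that case $Y_\beta\subset Y_\alpha$, and there is a restriction map $\kk_{Y_\alpha}\to\kk_{Y_\beta}$. Define
\[
F=\Bigl(\bigoplus_{I_0}V\otimes\kk_{Y_\alpha}\to\bigoplus_{I_1}V\otimes\kk_{Y_\beta}\to\bigoplus_{I_2}V\otimes\kk_{Y_\gamma}\Bigr),
\]
where the entries of the differential are $d_{\beta\alpha}$ tensored with restriction. A composite of restrictions $\kk_{Y_\alpha}\to\kk_{Y_\beta}\to\kk_{Y_\gamma}$ does not depend on $\beta$, so \eqref{e:cell} shows that $F$ is a complex. It vanishes for $z<0$. For $z>3$ it is the constant complex given by the solution, which is acyclic.

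Away from the regions $B_{\alpha\beta}\times(a,b)$ of the loops ({\bf L1}), each $\kk_{Y_\alpha}$ has microsupport in $\Lambda$, and hence so does $F$. In such a region, the sheets above $b$ contribute nothing and those below $a$ contribute constant sheaves. The summands $\alpha$ and $\beta$ form a subcomplex with constant quotient. Since $d_{\beta\alpha}=1$, this subcomplex is isomorphic to a shift of $V\otimes\kk_{\{f_\alpha\le z<f_\beta\}}$. The latter is the standard sheaf of a cusp, and its microsupport is the part of $\Lambda$ over the region. Thus $F\in\Sh_0(\Lambda)$.

At a generic point of a sheet of level $i$, only the summand of that sheet is not locally constant. So the microstalk is $V$ in degree $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
Take the pattern of Lemma \ref{l:pattern}, let $\Lambda\subset J^1(S^{n-1})$ be the associated sphere, and put $W_R=X_\Lambda$. By Lemma \ref{l:ball} this is a smooth ball.

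Suppose $SH(W_R;\kk)\ne0$. Lemmas \ref{l:dict}(a) and \ref{l:tosol} give a solution on a non-zero vector space. By Lemma \ref{l:pattern}(a) this space is an $R\otimes\kk$-module, so $R\otimes\kk\ne0$.

Suppose $R\otimes\kk\ne0$. The free $R\otimes\kk$-module of countably infinite rank has countably infinite dimension. By Lemma \ref{l:pattern}(b) it carries an acyclic solution. Lemmas \ref{l:tosheaf} and \ref{l:dict}(b) then give $SH(W_R;\kk)\ne0$.
\end{proof}

\section{Examples}\label{S:examples}
In this section we apply Theorem \ref{t:real} to two kinds of rings. The first is a small ring in which every positive integer is invertible.

\begin{proof}[Proof of Corollary \ref{c:rat}]
Let $R$ have generators $x,y,g,a,b$ and relations
\[
yx-xy=1,\qquad gyx=1,\qquad yb=0,\qquad ab=1.
\]
The first and third relations give $yx^Nb=Nx^{N-1}b$ for $N\ge1$. By the second,
\[
x^{N-1}b=gyx^Nb=Ngx^{N-1}b.
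\]
Multiplying on the left by $a(gy)^{N-1}$ gives $1\in NR$. Thus $R\otimes\Z_p=0$ for every prime $p$.

On the other hand, let $V_0$ be a $\Q$-vector space of countably infinite dimension and put $V=\Q[X]\otimes V_0$. Let $x$ act by multiplication by $X$, let $y=d/dX$, and let $g$ act on $X^j\otimes V_0$ by $1/(j+1)$. Let $b$ be an isomorphism of $V$ onto $1\otimes V_0$, and let $a$ be a left inverse of $b$. All four relations hold, so $R\otimes\Q\ne0$.

Given a Weinstein domain $W'$ of dimension at least $8$, put $W=W'_{\rm flex}\,\natural\,W_R$. It is diffeomorphic to $W'$. By ({\bf F2}) and Theorem \ref{t:real}, $SH(W;\Z_p)=0$ for all $p$ and $SH(W;\Q)\ne0$. The coefficient exact sequence shows that every prime acts invertibly on $SH(W;\Z)$. Hence $SH(W;\Z)=SH(W;\Z)\otimes\Q=SH(W;\Q)$.
\end{proof}

To invert only some of the primes, we let a machine select them. A \emph{counter machine} has finitely many states, $c$ counters with values in $\N=\{0,1,\dots\}$, and finitely many instructions. An instruction leads from a state $q$ to a state $q'$ and does one of three things: it increases a counter by $1$, it decreases a positive counter by $1$, or it checks that a counter is $0$. Several instructions may apply at once. A configuration $(q,\nu)$, $\nu\in\N^c$, is \emph{reachable} if some sequence of instructions leads to it from the initial configuration $(q_0,0)$.

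By \cite{Mi}, for each recursively enumerable set $P$ there is a counter machine with a state $q_1$ such that
\begin{equation}\label{e:machine}
P=\{\nu_1\colon(q_1,\nu)\text{ is reachable}\}.
\end{equation}
The machine chooses a number, stores it in the first counter, and runs a recognition procedure for $P$ on a copy.

\begin{lma}\label{l:machine}
For every recursively enumerable set $P$ of primes there is a finitely presented ring $R$ such that $R\otimes\kk=0$ if and only if $\chr\kk\in P$.
\end{lma}

\begin{proof}
Take a machine as in \eqref{e:machine}. The generators of $R$ are $s_j,r_j$ for $1\le j\le c$, one generator $e_q$ for each state $q$, and $h,g,a,b$. To an instruction which increases, decreases, or checks the $j^{\rm th}$ counter, associate the element $T=s_j$, $T=r_j$, or $T=1-s_jr_j$, respectively. The relations are the following, where $i\ne j$:
\begin{gather*}
s_is_j=s_js_i,\qquad r_is_j=s_jr_i,\qquad r_js_j=1,\qquad r_jb=0,\qquad ab=1,\\
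hs_1=s_1(h+1),\qquad hs_j=s_jh\ \ (j>1),\qquad hb=0,\\
e_{q_0}b=b,\qquad ghe_{q_1}=e_{q_1},\\
e_{q'}Te_q=Te_q\quad\text{for each instruction from $q$ to $q'$}.
\end{gather*}

Put $b_\nu=s_1^{\nu_1}\cdots s_c^{\nu_c}b$. If an instruction applies to $\nu$ and changes it to $\nu'$, then the first line gives $Tb_\nu=b_{\nu'}$. By induction, $e_qb_\nu=b_\nu$ for every reachable $(q,\nu)$. The second line gives $hb_\nu=\nu_1b_\nu$. For $p\in P$, choose a reachable $(q_1,\nu)$ with $\nu_1=p$. Then
\[
b_\nu=ghe_{q_1}b_\nu=p\,gb_\nu.
\]
Multiplying on the left by $ar_1^{\nu_1}\cdots r_c^{\nu_c}$ gives $1\in pR$. So $R\otimes\kk=0$ if $\chr\kk=p$.

Now suppose $\chr\kk\notin P$. Let $V=\bigoplus_{\nu\in\N^c}V_\nu$, where the $V_\nu$ are copies of one $\kk$-vector space of countably infinite dimension. We define an action of $R$ on $V$.
\begin{itemize}
\item $s_j$ raises $\nu_j$ by $1$, and $r_j$ lowers it by $1$ or acts as $0$ if $\nu_j=0$.
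\item $b$ is an isomorphism of $V$ onto $V_0$, and $a$ is a left inverse of $b$.
\item $h$ acts on $V_\nu$ by $\nu_1$, and $g$ acts by $\nu_1^{-1}$ if $\nu_1\ne0$ in $\kk$ and by $0$ otherwise.
\item $e_q$ is the projection onto the sum of those $V_\nu$ for which $(q,\nu)$ is reachable.
\end{itemize}
The relation $ghe_{q_1}=e_{q_1}$ holds because all elements of $P$ are invertible in $\kk$. The relation $e_{q'}Te_q=Te_q$ holds because $T$ carries out its instruction where it applies and is zero elsewhere. The other relations are immediate. Hence $R\otimes\kk\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:balltosphere} shows that (a) implies (b).

Assume (b). The DGA $\A(\Lambda)$ is free over $\Z$ on finitely many generators, and $\A(\Lambda)\otimes\kk$ is acyclic exactly when $1$ is a boundary. Listing all pairs $(p,u)$ with $p$ prime and $u\in\A(\Lambda)$, and testing whether $\pa u\equiv1\pmod p$, enumerates the primes in $Z$. If $0\in Z$, then clearing denominators gives $\pa u=N$ for some $u\in\A(\Lambda)$ and some integer $N\neq0$. In that case $Z$ contains every prime which does not divide $N$. This proves (c).

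Assume (c). If $0\notin Z$, apply Theorem \ref{t:real} to the ring of Lemma \ref{l:machine} with $P=Z$. If $0\in Z$, apply it to $R=\Z/N\Z$, where $N$ is the product of the primes outside $Z$. In both cases $Z(W_R)=Z$, which proves (a).
\end{proof}

\end{document}
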